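\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,booktabs}
\usepackage[width=15cm,height=22cm,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\iso}{\mathfrak{iso}}
\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\heis}{\mathfrak{heis}}
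\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\renewcommand{\arraystretch}{1.2}

\begin{document}

\title[(3,2)-kinematical Lie algebras in all dimensions]{(3,2)-kinematical Lie algebras in all dimensions:\\ the case $d=2$ and the isomorphism problem}
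\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Figueroa-O'Farrill and Lorenzo-Naveiro have classified the $(3,2)$-kinematical Lie algebras with $d$-dimensional spatial isotropy for $d\geq3$, up to isomorphisms which preserve the rotations. We remove both restrictions. We give a complete and irredundant list for $d=2$, the case relevant to four-dimensional coisotropy-one spacetimes. We then show that exactly fourteen pairs in this list are isomorphic as Lie algebras, and that there are no such pairs for $d\geq3$. More generally, for each $d\geq3$ we find the exact range of $s$ in which the rotational subalgebra of every $(s,2)$-kinematical Lie algebra is unique up to automorphism.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The problem of listing the Lie algebras that can serve as symmetries of a spacetime goes back to Bacry and L\'evy-Leblond \cite{BLL}. For spatially isotropic spacetimes it was solved in dimension four by Bacry and Nuyts \cite{BN} (see also \cite{FO3}), in higher dimension by Figueroa-O'Farrill \cite{FOhd}, and in dimension three by Andrzejewski and Figueroa-O'Farrill \cite{AF}. When one spatial direction is singled out, the rotation algebra shrinks and further scalars appear. The resulting Lie algebras belong to a family introduced by Morand \cite{Morand}.

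\begin{definition}
An \textbf{$(s,v)$-kinematical Lie algebra} (KLA) with $d$-dimensional spatial isotropy is a real Lie algebra $\g$ together with a subalgebra $\fr\cong\so(d)$ such that $\g\cong\fr\oplus v\RR^d\oplus s\RR$ as an $\fr$-module. We call $\fr$ the \textbf{rotational subalgebra}. Two KLAs are \textbf{relatively isomorphic} if some Lie algebra isomorphism between them maps one rotational subalgebra onto the other.
\end{definition}

The classical kinematical Lie algebras are the $(1,2)$-KLAs. The $(3,2)$-KLAs arise as transitive algebras of $(d+2)$-dimensional spacetimes of coisotropy one. Figueroa-O'Farrill and Lorenzo-Naveiro \cite[Theorems C and D]{FL} recently classified them for $d\geq3$, up to relative isomorphism. For $d=1$ they are the five-dimensional real Lie algebras, which are listed in \cite{Mub}.

Two questions remain. The first is the case $d=2$, which corresponds to four-dimensional spacetimes. It is deferred in \cite{FL} to a sequel which, to our knowledge, has not appeared. The second is to decide when two KLAs that are not relatively isomorphic are nevertheless isomorphic as Lie algebras. We answer both. Together with \cite{FL,Mub}, this classifies the $(3,2)$-KLAs up to isomorphism for every $d$.

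We now state the results in the order in which they are proved. In Section~\ref{sec:structure} we solve the Jacobi identity for $d=2$ and any number of scalars. Write $\RR[j]$ and $\RR[\varepsilon]$ for the two-dimensional real algebras with $j^2=-1$ and $\varepsilon^2=0$, and give $\RR^2$ the componentwise product.

\begin{thmx}\label{thm:A}
An $(s,2)$-KLA with $d=2$ has the form $\g=\g_0\oplus W$ with $W=\CC^2$. Its bracket is determined by
\begin{enumerate}
\item[(i)] an $(s+1)$-dimensional real Lie algebra $\g_0$ with a central element $J$ spanning $\fr$,
\item[(ii)] a representation $\rho\colon\g_0\to\gl(2,\CC)$ with $\rho(J)=iI$,
\item[(iii)] a $\g_0$-equivariant $\g_0$-valued hermitian form $q$ on $W$,
\end{enumerate}
through $[B,x]=\rho(B)x$, $[ix,iy]=[x,y]$ and $[x,ix]=q(x)$, for $B\in\g_0$ and $x,y\in W$. Put $L(x)=-i\rho(q(x))$. Such data define a Lie algebra if and only if one of the following mutually exclusive conditions holds.
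\begin{enumerate}
\item[(a)] There is a hermitian form $h$ on $W$ such that $L(x)z=h(x,x)z+h(z,x)x$.
\item[(b)] There are an identification $W=F\otimes_\RR\CC$ and a linear map $\phi\colon F\to\g_0$ such that $q(x)=\phi(x\bar x)$ and $\rho(\phi(f))$ is multiplication by $iuf$. Here $(F,u)$ is one of the nine pairs
\begin{equation}\label{eq:nine}
\begin{gathered}
(\RR^2,\pm(1,1)),\qquad(\RR^2,(1,-1)),\qquad(\RR^2,(0,\pm1)),\\
(\RR[j],1),\qquad(\RR[\varepsilon],\pm1),\qquad(\RR[\varepsilon],\varepsilon).
\end{gathered}
\end{equation}
\end{enumerate}
\end{thmx}

Section~\ref{sec:relative} describes the relative isomorphisms. For $s=3$ it shows that $\g_0=\RR J\oplus\fb$, where $\fb$ is a Bianchi (that is, three-dimensional real) Lie algebra acting on $W$ by matrices of real trace. The possible images of $\fb$ are found in Section~\ref{sec:subalgebras} and the representations themselves in Section~\ref{sec:reps}. In Section~\ref{sec:classification} we obtain the classification.

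\begin{thmx}\label{thm:B}
Every $(3,2)$-KLA with $d=2$ is relatively isomorphic to exactly one of the following.
\begin{enumerate}
\item[(I)] $q=0$: the split abelian extensions $(\RR J\oplus\fb)\ltimes W$ given by Table~\ref{tab:I}.
\item[(II)] $q\neq0$ and $L=0$: the algebras in Table~\ref{tab:II}.
\item[(III)] Case \textup{(b)} with $u=\varepsilon$: the algebras in Table~\ref{tab:III}.
\item[(IV)] Case \textup{(b)} with $u=(0,\pm1)$: the algebras in the first row of Table~\ref{tab:IV-V}.
\item[(V)] Case \textup{(b)} with $u$ invertible: the algebras in the other rows of Table~\ref{tab:IV-V}.
\item[(VI)] Case \textup{(a)} with $h\neq0$: the five algebras $\su_{1,1}$, $\su_{1,-1}$, $\su_{-1,1}$, $\su_{0,1}$ and $\su_{0,-1}$ of Section~\ref{sec:VI}.
\end{enumerate}
\end{thmx}

In Section~\ref{sec:abstract} we allow isomorphisms that move the rotational subalgebra.

\begin{thmx}\label{thm:C}
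Two distinct KLAs in Theorem~\ref{thm:B} are isomorphic as Lie algebras if and only if they form one of the fourteen disjoint pairs in Table~\ref{tab:pairs}.
\end{thmx}

\begin{thmx}\label{thm:D}
Put $s_3=5$, and $s_d=d(d+3)/2$ for $d\geq4$. If $d\geq3$ and $s\leq s_d$, then any two isomorphic $(s,2)$-KLAs with $d$-dimensional spatial isotropy are relatively isomorphic. This fails for every $s>s_d$. In particular, for $(3,2)$-KLAs with $d\geq3$ the relative isomorphism classes are the isomorphism classes.
\end{thmx}

The plan of encoding a KLA by a representation and an equivariant form is that of \cite{FL}. For $s=1$, the complex description of the planar case and the lorentzian geometry of the space of hermitian forms were used in \cite{AF}. The triple product of Section~\ref{sec:structure} is the classical hermitian Jordan triple product \cite{Loos,Bertram}, and the proof of Theorem~\ref{thm:A} uses a form of its power associativity. Bieliavsky and Boulanger \cite{BB} relate generic kinematical Lie algebras with one scalar to Jordan theory. Theorems~\ref{thm:A}--\ref{thm:C} do not depend on any earlier classification of KLAs. Theorem~\ref{thm:D} uses that of the $(1,2)$-KLAs.

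\section{Structure of $(s,2)$-kinematical Lie algebras with $d=2$}\label{sec:structure}

This section contains the proof of Theorem~\ref{thm:A}. Hermitian forms are linear in the first argument. We write $h(x)=h(x,x)$, and for $A\in\gl(2,\CC)$ we put
\[
(\partial_Ah)(x)=h(Ax,x)+h(x,Ax).
\]
Angle brackets denote real linear spans.

\subsection{The triple product}

Let $J\in\fr$ act on $\RR^2$ as a quarter turn; it is unique up to sign. Let $\g_0$ and $W$ be the kernel and image of $\ad J$, and use $\ad J$ as the complex structure of $W\cong\CC^2$. The automorphism $\exp(\pi\ad J)$ shows that $\g=\g_0\oplus W$ is a $\mathbb Z_2$-grading, and $\exp(\frac\pi2\ad J)$ shows that $[ix,iy]=[x,y]$. Hence
\[
\Phi(x,y)=[x,iy]-i[x,y]\in\g_0\otimes\CC
\]
is hermitian, with $\Phi(x,x)=q(x)$ and $2i[x,y]=\Phi(y,x)-\Phi(x,y)$.

The Jacobi identities with at least one argument in $\g_0$ say that $\g_0$ is a Lie algebra, that $\rho$ is a representation, and that
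\begin{equation}\label{eq:equivariance}
[B,q(x)]=(\partial_{\rho(B)}q)(x)\qquad(B\in\g_0,\ x\in W).
\end{equation}
Extend $\rho$ complex-linearly and define
\[
L(x,y)=-i\rho(\Phi(x,y)),\qquad\{x,y,z\}=L(x,y)z,
\]
so that $L(x,x)=L(x)$. Then $2[[x,y],z]=\{y,x,z\}-\{x,y,z\}$. In the cyclic sum of this expression, the part antilinear in $y$ is $\{z,y,x\}-\{x,y,z\}$, and the remaining terms are its cyclic permutations. The last Jacobi identity is therefore equivalent to
\begin{equation}\label{eq:symmetric}
\{x,y,z\}=\{z,y,x\}.
\end{equation}

In case (a) of Theorem~\ref{thm:A} we have $\{x,y,z\}=h(x,y)z+h(z,y)x$, and in case (b) we have $\{x,y,z\}=ux\bar yz$. So \eqref{eq:symmetric} holds in both. In case (a), $L(x)x\in\CC x$ for all $x$. In case (b) the squares of the units span $F$ and $uF\not\subseteq\RR$, so some unit $x\in F$ has $L(x)x=ux^3\notin\CC x$. Thus the two cases exclude each other.

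\subsection{Solving the Jacobi identity}

It remains to show that \eqref{eq:equivariance} and \eqref{eq:symmetric} imply (a) or (b). For $B\in\g_0\otimes\CC$, equation \eqref{eq:equivariance} gives $[B,\Phi(x,y)]=\Phi(\rho(B)x,y)+\Phi(x,\rho(\bar B)y)$. In particular
\begin{equation}\label{eq:jordan}
[\Phi(a,b),\Phi(x,y)]=i\Phi(\{a,b,x\},y)-i\Phi(x,\{b,a,y\}).
\end{equation}

Suppose first that $\{x,x,x\}\in\CC x$ for all $x$. The polynomial $\det(\{x,y,x\},x)$ in $x$ and $\bar y$ vanishes for $y=x$, hence identically. So $\{x,y,x\}=2h(x,y)x$ for a sesquilinear form $h$, and polarising gives the formula in (a). With all four arguments equal, \eqref{eq:jordan} gives $\Im h(x,x)\,\Phi(x,x)=0$. Since $\Phi(x,x)=0$ forces $h(x,x)=0$, the form $h$ is hermitian.

Otherwise there is an $x$ such that $x$ and $y=\{x,x,x\}$ form a basis of $W$. Put $D=L(x)$ and $z=Dy=\{y,x,x\}$. With all four arguments equal to $x$, \eqref{eq:jordan} gives $\Phi(y,x)=\Phi(x,y)$. Hence $Q_0=\Phi(x,x)$ and $Q_1=\Phi(y,x)$ both lie in $\g_0$, and $\{x,y,x\}=z$. Using the two expressions for $Q_1$ in \eqref{eq:jordan}, we find
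\begin{align*}
[Q_0,Q_1]&=i\Phi(z,x)-i\Phi(y,y),\\
[Q_0,Q_1]&=i\Phi(y,y)-i\Phi(x,z),\\
[Q_1,Q_0]&=i\Phi(z,x)-i\Phi(x,z).
\end{align*}
The first two right-hand sides add up to the third. Therefore
\begin{equation}\label{eq:powers}
[Q_0,Q_1]=0,\qquad\Phi(z,x)=\Phi(y,y)=\Phi(x,z).
\end{equation}
So $L(y,x)$ commutes with $D$. It also sends the cyclic vector $x$ to $D^2x$, and hence equals $D^2$.

Write $z=\alpha x+\beta y$, so that $D^2=\alpha I+\beta D$. Applying $\rho$ to $\Phi(z,x)=\Phi(x,z)$ gives $(\Im\alpha)D+(\Im\beta)D^2=0$. In the basis $I,D$, the coefficient of $D$ gives $\Im\alpha+\beta\Im\beta=0$. Taking imaginary parts shows that $\beta$ is real, and then so is $\alpha$.

Thus $F=\spn{I,D}$ is a two-dimensional commutative real algebra, and $f\mapsto fx$ identifies $F\otimes\CC$ with $W$. Define $\phi(I)=Q_0$ and $\phi(D)=Q_1$. By \eqref{eq:powers}, $\Phi(f,g)=\phi(f\bar g)$ for $f,g\in\{I,D\}$, and hence for all $f,g$. Moreover $\rho(\phi(f))=iuf$ with $u=D\neq0$. If we use $f_0x$ in place of $x$ for the identification, where $f_0\in F$ is a unit, then $u$ becomes $uf_0^2$. Now $F$ is isomorphic to $\RR^2$, $\RR[j]$ or $\RR[\varepsilon]$. Up to squares of units and automorphisms, its nonzero elements are those in \eqref{eq:nine}. This proves Theorem~\ref{thm:A}.\qed

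\medskip
We use coordinates $x=(x_1,x_2)$ on $W$. They are the obvious ones when $F=\RR^2$. When $F=\RR[\varepsilon]$ they are defined by $x=x_1\varepsilon+x_2$.

\section{Relative isomorphisms}\label{sec:relative}

Let $\Gamma$ be the group of invertible linear or antilinear maps of $W$. Put $\sgn\gamma=1$ if $\gamma$ is linear and $\sgn\gamma=-1$ otherwise, and write $\Ad_\gamma A=\gamma A\gamma^{-1}$.

\begin{proposition}\label{prop:relative}
The isomorphisms $\g\to\g'$ that map $\fr$ onto $\fr'$ are the maps $\psi\oplus\gamma$, where $\psi\colon\g_0\to\g_0'$ is a Lie algebra isomorphism, $\gamma\in\Gamma$, and
\begin{equation}\label{eq:relative}
\psi(J)=(\sgn\gamma)J',\qquad\rho'\circ\psi=\Ad_\gamma\circ\rho,\qquad\psi(q(x))=(\sgn\gamma)\,q'(\gamma x).
\end{equation}
\end{proposition}

\begin{proof}
Such an isomorphism sends $J$ to $\pm J'$. It therefore respects the gradings, and it is linear or antilinear on $W$ according to the sign. The other two equations say that the brackets $[B,x]$ and $[x,ix]$ are preserved.
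\end{proof}

\begin{corollary}\label{cor:types}
The alternative \textup{(a)} or \textup{(b)}, the rank and signature of $h$, and the pair $(F,u)$ in \eqref{eq:nine} are invariant under relative isomorphism.
\end{corollary}

\begin{proof}
By \eqref{eq:relative}, $L'(\gamma x)=\Ad_\gamma L(x)$. Case (a) is characterised by $L(x)x\in\CC x$ for all $x$, and in it $\tr L=3h$. In case (b), $F$ is the real span of $I$ and the operators $L(x)$. For a given $F$, the rank and signature of the hermitian form $\tr L$ determine $u$.
\end{proof}

Let
\[
\fc=\{A\in\gl(2,\CC):\tr A\in\RR\}=\RR I\oplus\fsl(2,\CC)\cong\mathfrak{co}(1,3).
\]
This ideal is $\Gamma$-stable and complementary to $\RR\,iI$. Hence $\g_0=\RR J\oplus\fb$ with $\fb=\rho^{-1}(\fc)$, and $\psi(\fb)=\fb'$ in Proposition~\ref{prop:relative}. In classes I--III the operators $L(x)$ are nilpotent, so $q$ takes values in $\fb$. In these classes we only need to classify the triples $(\fb,\rho,q)$ under the last two equations of \eqref{eq:relative}. We write $\fa=\rho(\fb)$ and $\fk=\ker\rho$.

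\begin{remark}
For $d\geq3$, relatively isomorphic $(3,2)$-KLAs are related by an isomorphism that fixes $\fr$ pointwise \cite[Proposition~3.1]{FL}. For $d=2$ we do not impose this stronger condition, since it would amount to a choice of orientation of the plane.
\end{remark}

\section{Lie subalgebras of $\mathfrak{co}(1,3)$}\label{sec:subalgebras}

The subalgebras of $\fc$ are known, as part of the classification of the subalgebras of the similitude algebra in \cite{PWZ}. We need those of dimension at most three, together with their normalisers and invariant spaces of hermitian forms, so we derive them here.

\subsection{Notation}

Put
\[
S=\tfrac12I,\qquad K=\tfrac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad R=iK,\qquad N=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad\ft=\spn{S,K,R}.
\]
The real vector space $\cH$ of hermitian forms on $W$ has the basis
\[
h_1=|x_1|^2,\qquad h_2=|x_2|^2,\qquad h_3=\Re w,\qquad h_4=\Im w,\qquad\text{where }w=x_1\bar x_2.
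\]
For $A=aS+bK+cR\in\ft$ and $\zeta\in\CC$ we have $[A,N]=(b+ic)N$ and
\begin{equation}\label{eq:partial}
\begin{aligned}
\partial_Ah_1&=(a+b)h_1,&\qquad\partial_Ah_2&=(a-b)h_2,&\qquad\partial_Aw&=(a+ic)w,\\
\partial_{\zeta N}h_1&=2\Re(\zeta\bar w),&\partial_{\zeta N}h_2&=0,&\partial_{\zeta N}w&=\zeta h_2.
\end{aligned}
\end{equation}

Let $e_1,e_2$ be the standard basis of $W$, and let $\Gamma_1\subset\Gamma$ be the stabiliser of $\CC e_1$. It is also the stabiliser of $\RR h_2$. It is generated by complex conjugation, which acts by $c\mapsto-c$, $\zeta\mapsto\bar\zeta$ and $w\mapsto\bar w$, and by the matrices $\gamma=\delta\left(\begin{smallmatrix}\lambda&\mu\\0&1\end{smallmatrix}\right)$ with $\delta\lambda\neq0$. For these,
\begin{equation}\label{eq:borel}
\begin{aligned}
\Ad_\gamma A&=A-(b+ic)\mu N,&\qquad\Ad_\gamma N&=\lambda N,\\
h_2\circ\gamma&=|\delta|^2h_2,&w\circ\gamma&=|\delta|^2(\lambda w+\mu h_2).
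\end{aligned}
\end{equation}

Call $\gamma\in\Gamma$ \emph{monomial} if it preserves $\CC e_1\cup\CC e_2$. Monomial maps act on $\ft$ through the group $\Sigma$ of order four that changes the signs of $b$ and $c$. This group is generated by complex conjugation and the exchange of $x_1$ and $x_2$. Put
\begin{align*}
\cD&=\{S+bK+cR:b\in\RR,\ c\geq0\}\cup\{bK+cR:b,c\geq0,\ b+c=1\},\\
\cD_+&=\{A\in\cD:b\geq0\},\qquad\cN=\{N,\ S+N\}.
\end{align*}
Then $\cD$ represents the lines of $\ft$ modulo $c\mapsto-c$, and $\cD_+$ represents them modulo $\Sigma$. The planes of $\ft$ are represented in the same way by the orthogonal complements $A^\perp$, where $S,K,R$ is declared orthonormal.

\subsection{Subalgebras of dimension at most three}

\begin{table}[ht]
\centering
\caption{Nonzero subalgebras of $\fc$ of dimension at most three.}\label{tab:sub}
\begin{tabular}{cl}
\toprule
Dimension & Subalgebras\\
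\midrule
1 & $\spn A$ $(A\in\cD_+\cup\cN)$\\
2 & $A^\perp$ $(A\in\cD_+)$;\quad $\spn{S,N}$;\quad $\spn{iN,N}$;\quad $\spn{S+iN,N}$;\quad $\spn{aS+K,N}$ $(a\in\RR)$\\
3 & $\ft$;\quad $\spn{S,K,N}$;\quad $\spn{A,N,iN}$ $(A\in\cD)$;\quad $\su(2)$;\quad $\su(1,1)$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proposition}\label{prop:sub}
Every nonzero subalgebra $\fa\subset\fc$ of dimension at most three is $\Gamma$-conjugate to exactly one entry of Table~\ref{tab:sub}.
\end{proposition}

\begin{proof}
If $\fa$ is not solvable, it is isomorphic to $\su(2)$ or $\su(1,1)$, and each of these has a unique faithful representation on $\CC^2$. If $\fa$ is solvable, Lie's theorem lets us assume $\fa\subseteq\ft\oplus\CC N$.

Suppose that some $A\in\fa$ has distinct eigenvalues. By \eqref{eq:borel} we may take $A\in\ft$. Since $\ad A$ vanishes on $\ft$ and is invertible on $\CC N$, we have $\fa=(\fa\cap\ft)\oplus(\fa\cap\CC N)$. After a diagonal conjugation the second summand is $0$, $\RR N$ or $\CC N$. If it is $\RR N$, then $\fa\cap\ft\subseteq\spn{S,K}$. In each case $\fa$ is conjugate to an entry of the table.

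If there is no such $A$, then $\fa\subseteq\RR S\oplus\CC N$. So $\fa$ either contains $S$ or is the graph of a real linear form on a subspace of $\CC N$. Multiplying $\CC N$ by a suitable $\lambda$ gives $\spn S$, $\spn{S,N}$ or $\spn{S,N,iN}$ in the first case. It gives $\spn N$, $\spn{S+N}$, $\spn{iN,N}$ or $\spn{S+iN,N}$ in the second.

For uniqueness, consider the common eigenlines of a solvable entry other than $\spn S$. They are $\CC e_1$ and $\CC e_2$ if the entry lies in $\ft$, and $\CC e_1$ alone otherwise. So a conjugation between two such entries is monomial in the first case and lies in $\Gamma_1$ in the second. The first case is settled by the definition of $\cD_+$. In the second, the projection of $\fa$ to $\ft$ is invariant up to $c\mapsto-c$. Together with the dimension and the condition $S\in\fa$, this separates the entries.
\end{proof}

The last paragraph and \eqref{eq:borel} also give the action of the normalisers in $\Gamma$. The normaliser of $\spn A$ rescales $A$ by the group
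\begin{equation}\label{eq:Lambda}
\Lambda(A)=\begin{cases}\{1\}&\text{if }\tr A\neq0,\\ \{\pm1\}&\text{if }A=bK+cR,\\ \RR^\times&\text{if }A=N.\end{cases}
\end{equation}
The normaliser of $A^\perp$ acts through the stabiliser of $A^\perp$ in $\Sigma$, and that of $\spn{iN,N}$ acts by all linear similarities of the plane $\CC N$. For the other planes the action is as follows, where $t\in\RR^\times$ and $t'\in\RR$:
\begin{equation}\label{eq:normalisers}
\begin{gathered}
(S,N)\mapsto(S,tN),\qquad(S+iN,N)\mapsto(S+iN,\pm N),\\
(aS+K,N)\mapsto(aS+K+t'N,tN).
\end{gathered}
\end{equation}

\subsection{Invariant spaces of hermitian forms}

An \emph{admissible pair} $(\fa,P)$ consists of a subalgebra $\fa\subset\fc$ and a nonzero subspace $P\subset\cH$ such that $\partial_AP\subseteq P$ for all $A\in\fa$ and $\dim\fa+\dim P\leq3$. Its \emph{type} is $(\dim\fa,\dim P)$.

\begin{table}[ht]
\centering
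\caption{Admissible pairs. When $\dim\fa=1$, a generator $A$ is listed.}\label{tab:adm}
\begin{tabular}{cll}
\toprule
Type & $P$ & $\fa$\\
\midrule
$(0,1)$ & $\spn{h_1\pm h_2}$; $\spn{h_2}$ & $0$\\
$(0,2)$ & $\spn{h_1,h_2}$; $\spn{h_2,h_4}$; $\spn{h_3,h_4}$ & $0$\\
$(0,3)$ & $\spn{h_1\pm h_2,h_3,h_4}$; $\spn{h_2,h_3,h_4}$ & $0$\\
\midrule
$(1,1)$ & $\spn{h_2}$ & $A\in\cD\cup\cN$\\
 & $\spn{h_1\pm h_2}$ & $S+cR$ $(c\geq0)$; $R$\\
 & $\spn{h_4}$ & $S+bK$ $(b>0)$; $K$; $A\in\cN$\\
\midrule
$(1,2)$ & $\spn{h_1,h_2}$; $\spn{h_3,h_4}$ & $A\in\cD_+$\\
 & $\spn{h_2,h_4}$ & $S+bK$ $(b\in\RR)$; $K$;\\
 & & $e^{i\vartheta}N$; $S+e^{i\vartheta}N$ $(0\leq\vartheta\leq\pi/2)$\\
\midrule
$(2,1)$ & $\spn{h_2}$ & $A^\perp$ $(A\in\cD)$; $\spn{S,N}$; $\spn{iN,N}$;\\
 & & $\spn{S+iN,N}$; $\spn{aS+K,N}$ $(a\in\RR)$\\
 & $\spn{h_1\pm h_2}$ & $\spn{S,R}$\\
 & $\spn{h_4}$ & $\spn{S,K}$; $\spn{S,N}$; $\spn{aS+K,N}$ $(a\in\RR)$\\
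\bottomrule
\end{tabular}
\end{table}

\begin{proposition}\label{prop:adm}
Every admissible pair is $\Gamma$-conjugate to exactly one entry of Table~\ref{tab:adm}.
\end{proposition}

\begin{proof}
The determinant is a lorentzian quadratic form on $\cH$. The group $\Gamma$ and the map $-1$ together generate all its similarities. By Witt's theorem, $\Gamma$ has three orbits on the subspaces of each dimension $1$, $2$ and $3$: timelike, degenerate and spacelike. This settles the cases $\fa=0$ and $\fa=\spn S$, which we now exclude.

Let $\dim P=2$. The plane $\spn{h_1,h_2}$ has exactly two null lines, $\RR h_1$ and $\RR h_2$, so its stabiliser is the group of monomial maps. The same holds for its orthogonal complement $\spn{h_3,h_4}$. For these two planes, $\fa$ is therefore a line of $\ft$ modulo $\Sigma$. The plane $\spn{h_2,h_4}$ has radical $\RR h_2$. By \eqref{eq:borel}, its stabiliser is the subgroup of $\Gamma_1$ in which $\lambda$ is real. Thus $\fa=\spn{aS+bK+\zeta N}$, and the stabiliser fixes $a$ and $b$. If $b\neq0$, we can make $\zeta=0$. If $b=0$, then $\zeta$ can only be conjugated or multiplied by a nonzero real number. This gives the entries of type $(1,2)$.

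Next let $P=\spn h$ and $\fa\subseteq\ft$, and write $h=\alpha_1h_1+\alpha_2h_2+\Re(\beta w)$. We use \eqref{eq:partial}. If $\beta\neq0$, then $c$ vanishes on $\fa$; so $b$ does not, and $\alpha_1=\alpha_2=0$. If $\alpha_1\alpha_2\neq0$, then $b$ vanishes on $\fa$. After a monomial map, one of the following therefore holds:
\[
P=\spn{h_4},\ \fa\subseteq\spn{S,K};\qquad P=\spn{h_1\pm h_2},\ \fa\subseteq\spn{S,R};\qquad P=\spn{h_2}.
\]
These four lines are inequivalent under monomial maps. The monomial maps preserving $P$ induce all of $\Sigma$, except for $P=\spn{h_2}$, where they induce only $c\mapsto-c$.

Finally, let $P=\spn h$ and let $\fa\not\subseteq\ft$ be an entry of Table~\ref{tab:sub}. Then $\fa$ contains $N$ or $S+N$, so $h\in\ker\partial_N=\spn{h_2,h_4}$. The line $\spn{h_2}$ is always invariant, and the normaliser of $\fa$ fixes it. The form $h_4+th_2$ is never an eigenvector of $iN$ or $S+iN$, and it is an eigenvector of $aS+K$ only for $t=0$. If $\fa\subseteq\spn{S,N}$, it is an eigenvector for every $t$. In that case we remove $t$ by taking $\lambda=1$ and $\mu=-it$ in \eqref{eq:borel}, which does not move $\fa$.
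\end{proof}

\section{Complex two-dimensional representations of Bianchi Lie algebras}\label{sec:reps}

As in \cite{FL}, call $\rho\colon\fb\to\fc$ and $\rho'\colon\fb'\to\fc$ \emph{weakly equivalent} if $\rho'\circ\psi=\Ad_\gamma\circ\rho$ for some isomorphism $\psi\colon\fb\to\fb'$ and some $\gamma\in\Gamma$. We sort the representations by their image rather than by the Bianchi type of $\fb$, which keeps the list short. In Table~\ref{tab:I}, $\rho$ is the evident projection onto a subalgebra of $\fc$, and $\aff$ is the nonabelian two-dimensional Lie algebra.

Each two-dimensional $\fa$ in Table~\ref{tab:sub} has a basis $A_1,A_2$ with $[A_1,A_2]=\nu A_2$ and $\nu\in\{0,1\}$. We use the displayed basis whenever there is one. A character $\chi$ of $\fa$ is written as $(\chi_1,\chi_2)=(\chi(A_1),\chi(A_2))$. We denote by $\widehat\fa$ the Lie algebra $\spn{X,Y,Z}$ with
\begin{equation}\label{eq:hat}
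[X,Y]=\nu Y+Z,\qquad[X,Z]=\nu Z,\qquad[Y,Z]=0,
\end{equation}
equipped with the representation $\rho(X)=A_1$, $\rho(Y)=A_2$, $\rho(Z)=0$. It is of Bianchi type II if $\nu=0$ and of type IV if $\nu=1$.

\begin{table}[ht]
\centering
\caption{Representations $\fb\to\fc$, and the KLAs of class I. Here $a,m\in\RR$.}\label{tab:I}
\begin{tabular}{lll}
\toprule
Label & $\fb$ & Parameters\\
\midrule
I.1 & any Bianchi algebra & $\rho=0$\\
I.2 & $\spn A\oplus\aff$ & $A\in\cD_+\cup\cN$\\
I.3 & $\spn A\ltimes_M\RR^2$ & $A\in\cD_+\cup\cN$; $M\in\gl(2,\RR)$ up to conjugacy and $\Lambda(A)$\\
I.4 & $A^\perp\ltimes_\chi\RR$ & $A\in\cD_+$; $\chi$ up to the stabiliser of $A^\perp$ in $\Sigma$\\
I.5 & $\spn{S,N}\ltimes_\chi\RR$ & $\chi=(m,0)$ or $(m,1)$\\
I.6 & $\spn{iN,N}\ltimes_\chi\RR$ & $\chi=(0,0)$ or $(0,1)$\\
I.7 & $\spn{S+iN,N}\ltimes_\chi\RR$ & $\chi=(m,n)$ with $n\geq0$\\
I.8 & $\spn{aS+K,N}\ltimes_\chi\RR$ & $\chi=(m,0)$\\
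I.9 & $\widehat\fa$ & $\fa$ a two-dimensional entry of Table~\ref{tab:sub}\\
I.10 & $\fa$ & $\fa$ a three-dimensional entry of Table~\ref{tab:sub}\\
\bottomrule
\end{tabular}
\end{table}

\begin{proposition}\label{prop:reps}
Every homomorphism from a Bianchi algebra to $\fc$ is weakly equivalent to exactly one entry of Table~\ref{tab:I}.
\end{proposition}

\begin{proof}
We may assume that $\fa$ is zero or an entry of Table~\ref{tab:sub}. Only maps $\gamma$ that normalise $\fa$ then remain available. There is nothing more to prove if $\dim\fa$ is $0$ or $3$.

Let $\fa=\spn A$ and choose $X\in\fb$ with $\rho(X)=A$. If $\fk\cong\aff$, then every derivation of $\fk$ is inner, so $X$ can be chosen central. If $\fk$ is abelian, then $M=\ad X|_\fk$ is independent of the choice of $X$. A weak equivalence conjugates $M$ and rescales it by an element of $\Lambda(A)$. This gives I.2 and I.3.

Let $\dim\fa=2$ and $\fk=\spn Z$, and choose lifts $X,Y$ of $A_1,A_2$. Then
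\[
[X,Y]=\nu Y+\omega Z,\qquad[X,Z]=\chi_1Z,\qquad[Y,Z]=\chi_2Z,
\]
and the Jacobi identity is $\nu\chi_2=0$. Replacing $X,Y$ by $X+tZ$, $Y+t'Z$ adds $t'(\chi_1-\nu)-t\chi_2$ to $\omega$. So the extension splits unless $\chi=(\nu,0)$ and $\omega\neq0$. In that case rescaling $Z$ gives \eqref{eq:hat}. The split extensions correspond to the orbits of the normaliser on the characters. By \eqref{eq:normalisers} and the sentence before it, these orbits are I.4--I.8.
\end{proof}

We record one property of $\widehat\fa$ for later use.

\begin{lemma}\label{lem:hat}
Every automorphism $\theta$ of $\fa$ lifts to $\widehat\fa$, and every lift multiplies $Z$ by $\det\theta$.
\end{lemma}

\begin{proof}
Let $X',Y'$ be any lifts of $\theta A_1,\theta A_2$. If $\nu=1$, then $\theta A_1\in A_1+\RR A_2$ and $\theta A_2=(\det\theta)A_2$. For either value of $\nu$, \eqref{eq:hat} therefore gives $[X',Y']=\nu Y'+(\det\theta)Z$, $[X',Z]=\nu Z$ and $[Y',Z]=0$.
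\end{proof}

\section{Classification of $(3,2)$-KLAs with $d=2$}\label{sec:classification}

We now prove Theorem~\ref{thm:B}. By Theorem~\ref{thm:A} and Corollary~\ref{cor:types}, its six classes are exhaustive, disjoint and closed under relative isomorphism. Class I is classified by Proposition~\ref{prop:reps}, and we treat the others in turn.

\subsection{Class II}

Here $q\neq0$ takes values in $\fk$. Let $P\subseteq\cH$ be the span of its components. We identify $[W,W]$ with $P^*$ by sending $q(x)$ to evaluation at $x$. Equation \eqref{eq:equivariance} says that $P$ is $\fa$-invariant and that $B\in\fb$ acts on $P^*$ by the transpose of $\partial_{\rho(B)}$. So a KLA of class II amounts to an admissible pair $(\fa,P)$, a surjection $\rho\colon\fb\to\fa$ and an embedding of $\fb$-modules $P^*\to\fk$. The conjugacy class of the pair is an invariant, so we take the pair from Table~\ref{tab:adm}.

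\begin{table}[ht]
\centering
\caption{The KLAs of class II. Pairs are taken from Table~\ref{tab:adm}. In II.3 and II.4, $\fa=\spn A$, $P=\spn h$ and $\partial_Ah=\chi h$. There $\fb=\spn{X,Y,Z}$ has $[X,Z]=\chi Z$ and $[Y,Z]=0$, with $\rho(X)=A$, $\rho(Y)=\rho(Z)=0$ and $q=hZ$.}\label{tab:II}
\begin{tabular}{lll}
\toprule
Label & Pair $(\fa,P)$ & $\fb$ and $q$\\
\midrule
II.1 & any type except $(1,1)$ & $(\fa\ltimes P^*)\oplus\RR^{3-\dim\fa-\dim P}$\\
II.2 & type $(0,1)$ & $\heis_3$ or $\aff\oplus\RR$, with $P^*$ the centre\\
II.3 & type $(1,1)$ & $[X,Y]=mY$, with $m$ as in \eqref{eq:m}\\
II.4 & type $(1,1)$ & $[X,Y]=\chi Y+Z$\\
II.5 & $(\spn{S+K,R},\spn{h_2})$ & $\widehat\fa$, with $q=\pm h_2Z$\\
II.6 & $(\spn{iN,N},\spn{h_2})$ & $\widehat\fa$, with $q=\pm h_2Z$\\
II.7 & $(\spn{S+K,N},\spn{h_4})$ & $\widehat\fa$, with $q=\pm h_4Z$\\
II.8 & $(\spn{2S+K,N},\spn{h_2})$ & $\widehat\fa$, with $q=h_2Z$\\
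\bottomrule
\end{tabular}
\end{table}

\subsubsection*{Types $(0,1)$, $(0,2)$ and $(0,3)$}
The subspace $P^*$ is central in $\fb$. So either $\fb$ is abelian, or $\dim P=1$ and $\fb$ is $\heis_3$ or $\aff\oplus\RR$. In each case $\Aut(\fb)$ is transitive on the embeddings of $P^*$ into the centre. This gives II.1 and II.2.

\subsubsection*{Type $(1,2)$}
Here $\fk=P^*$ and the extension splits, which gives II.1.

\subsubsection*{Type $(1,1)$}
Write $q=hZ$. Since $Z$ is central in $\fk$, the algebra $\fk$ is abelian. Moreover $Z$ is an eigenvector of $M=\ad X|_\fk$ with eigenvalue $\chi$. We can complete $Z$ to a basis with either $MY=mY$ or $MY=\chi Y+Z$.

The only further identifications are $m\sim tm$, where $\Ad_\gamma A=tA$ for some $\gamma$ preserving $P$. If $P=\spn{h_2}$ and $A=bK+cR$ with $b\neq0$, then $\gamma\in\Gamma_1$, which forces $t=1$. In all other cases every $t\in\Lambda(A)$ occurs: use complex conjugation for $A=R$, the exchange of coordinates for $A=K$, and $\diag(t,1)$ for $A=N$. The range of $m$ is therefore
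\begin{equation}\label{eq:m}
\begin{cases}
m\in\{0,1\}&\text{if }A=N,\\
m\geq0&\text{if }A=R\text{ or }(A,h)=(K,h_4),\\
m\in\RR&\text{otherwise.}
\end{cases}
\end{equation}

\subsubsection*{Type $(2,1)$}
Here $\fk=P^*$, and the split extension is II.1. By the proof of Proposition~\ref{prop:reps}, a nonsplit extension exists exactly when $\fa$ acts on $P^*$ by the character $(\nu,0)$. On $aS+bK+cR+\zeta N\in\fa$ this character takes the value $a-b$ if $P=\spn{h_2}$, and $a$ for the other lines in Table~\ref{tab:adm}. This leaves the four pairs in II.5--II.8.

For these pairs $\fb=\widehat\fa$ and $q=thZ$ with $t\neq0$. By \eqref{eq:relative} and Lemma~\ref{lem:hat}, an element $\gamma$ that stabilises the pair multiplies $t$ by
\begin{equation}\label{eq:sign}
(\sgn\gamma)\,\det(\Ad_\gamma|_\fa)\,\frac{h}{h\circ\gamma}.
\end{equation}
Scalar matrices give every positive factor, so only the sign is at issue. In all four cases $\gamma\in\Gamma_1$, and we can use \eqref{eq:borel}. In II.5 and II.6 the determinant has sign $\sgn\gamma$, so \eqref{eq:sign} is positive. In II.7 both $\lambda$ and $\mu$ are real, the determinant is $\lambda$, and $h_4\circ\gamma=(\sgn\gamma)\lambda|\delta|^2h_4$. So \eqref{eq:sign} is again positive. In II.8 complex conjugation gives the factor $-1$. This completes class II.

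\subsection{Class III}

Here $L(x)=h_2(x)N$ and $x\bar x=h_2+2h_3\varepsilon$. Hence
\[
q=h_2Y+h_3Z_0,\qquad\rho(Y)=iN,\qquad Z_0\in\fk.
\]
Applying $\rho$ to \eqref{eq:equivariance} gives $h_2[A,N]=(\partial_Ah_2)N$ for all $A\in\fa$. So $A=aS+bK+cR+\zeta N$ with $b+ic=a-b$, and therefore
\[
iN\in\fa\subseteq\spn{2S+K,N,iN}.
\]
The maps $\gamma$ with $\Ad_\gamma L(x)=L(\gamma x)$ are the elements of $\Gamma_1$ with $\lambda=|\delta|^2$. The one with $\lambda=\delta=1$ and $\mu=t\in\RR$ takes $\spn{2S+K+tN,iN}$ to $\spn{2S+K,iN}$, and it preserves the shape of $q$. We may thus assume that $\fa$ is one of the four nonconjugate subalgebras
\[
\spn{iN},\qquad\spn{N,iN},\qquad\spn{2S+K,iN},\qquad\spn{2S+K,N,iN}.
\]
By \eqref{eq:partial}, equation \eqref{eq:equivariance} says that $\fk$ commutes with $Y$ and $Z_0$, and that
\[
\begin{aligned}
\rho(X)&=N&&\Longrightarrow\quad[X,Y]=Z_0,&[X,Z_0]&=0,\\
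\rho(X)&=2S+K&&\Longrightarrow\quad[X,Y]=Y,&[X,Z_0]&=2Z_0.
\end{aligned}
\]

If $\dim\fa=3$, then $\fk=0$ and we obtain III.7 in Table~\ref{tab:III}. Otherwise we distinguish $Z_0\neq0$ from $Z_0=0$, which is detected by $\dim[W,W]$. If $Z_0\neq0$, all brackets are determined, and with $Z=Z_0$ we obtain III.4--III.6.

If $Z_0=0$, a single bracket $[X,Z]=mZ$ with $Z\in\fk$ is left free. For $\dim\fa=1$ it records whether $\fk=\spn{X,Z}$ is abelian. For $\rho(X)=N$, the allowed maps $\gamma$ multiply $N$ by an arbitrary positive number, so exactly the sign of $m$ is invariant. For $\rho(X)=2S+K$, the trace normalises $X$ modulo $\spn{Y,Z}$, so $m$ is invariant. This gives III.1--III.3.

\begin{table}[ht]
\centering
\caption{The KLAs of class III. Here $\fb=\spn{X,Y,Z}$, $\rho(Y)=iN$ and $[Y,Z]=0$.}\label{tab:III}
\begin{tabular}{lccccll}
\toprule
Label & $\rho(X)$ & $\rho(Z)$ & $[X,Y]$ & $[X,Z]$ & $q$ & Parameters\\
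\midrule
III.1 & $0$ & $0$ & $0$ & $mZ$ & $h_2Y$ & $m\in\{0,1\}$\\
III.2 & $N$ & $0$ & $0$ & $mZ$ & $h_2Y$ & $m\in\{0,\pm1\}$\\
III.3 & $2S+K$ & $0$ & $Y$ & $mZ$ & $h_2Y$ & $m\in\RR$\\
III.4 & $0$ & $0$ & $0$ & $0$ & $h_2Y+h_3Z$ &\\
III.5 & $N$ & $0$ & $Z$ & $0$ & $h_2Y+h_3Z$ &\\
III.6 & $2S+K$ & $0$ & $Y$ & $2Z$ & $h_2Y+h_3Z$ &\\
III.7 & $2S+K$ & $N$ & $Y$ & $Z$ & $h_2Y$ &\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Classes IV and V}

Put $E=\diag(1,0)$. Let $\mathfrak e=\spn E$ if $u=(0,\pm1)$ or $F=\RR[\varepsilon]$, and let $\mathfrak e=0$ otherwise.

\begin{lemma}
In classes \textup{IV} and \textup{V} we have $iF\subseteq\rho(\g_0)\subseteq iF\oplus\mathfrak e$.
\end{lemma}

\begin{proof}
The first inclusion holds because $\rho(\g_0)$ contains $iI$ and $iuF$. Let $T\in\rho(\g_0)$. By \eqref{eq:equivariance}, $T$ is a derivation of the triple product; equivalently, $[T,L(x)]=(\partial_TL)(x)$.

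If $F=\RR^2$, then $L=\diag(u_1h_1,u_2h_2)$. The left-hand side has zero diagonal and the right-hand side is diagonal, so both vanish. Hence $T$ is diagonal and $u_k\Re T_{kk}=0$ for $k=1,2$, as required.

Otherwise $\{x,y,z\}=\pm x\bar yz$. Multiplication by an element of $iF$ is a derivation of this product, and after subtracting one we may assume $T1\in F$. Taking $x=y=z=1$ gives $T1=3\,T1$, so $T1=0$. Taking $y=1$ shows that $T$ is a derivation of $F\otimes\CC$, and taking $x=z=1$ shows that it is real. Finally, $\RR[j]$ has no nonzero derivations, and those of $\RR[\varepsilon]$ are the multiples of $E$.
\end{proof}

It follows that $\ff=\rho^{-1}(\mathfrak e)$ is a two-dimensional subalgebra. It acts on $W$ by $\rho(B)=\chi(B)E$ for a character $\chi$, which is zero if $\mathfrak e=0$.

In class IV, $q=h_1Z_0+h_2U$ with $\rho(Z_0)=0$ and $\rho(U)=\pm\diag(0,i)$. Thus $\g_0=\RR J\oplus\RR U\oplus\ff$. Equation \eqref{eq:equivariance} says that $U$ is central in $\g_0$ and that
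\begin{equation}\label{eq:IV}
[B,Z_0]=2\chi(B)Z_0\qquad(B\in\ff).
\end{equation}
The triple $(\ff,\chi,\RR Z_0)$ is an invariant. Indeed, $\ff$ consists of the elements of $\g_0$ with real eigenvalues on $W$, while $\chi=\tr\rho$ and $\RR Z_0=\ff\cap[W,W]$.

In class V, $\rho$ maps $[W,W]=\phi(F)$ bijectively onto $iF$. Thus $\g_0=\phi(F)\oplus\ff$. Equation \eqref{eq:equivariance} says that $\phi(F)$ is abelian and that $[B,\phi(f)]=\phi(\rho(B)f)$ for $B\in\ff$. The conditions that $J$ is central in $\g_0$ and $\rho(J)=iI$ become
\begin{equation}\label{eq:V}
J=\phi(u^{-1})+Z_0,\qquad Z_0\in\ker\chi,\qquad[\ff,Z_0]=0.
\end{equation}
Again $(\ff,\chi,\RR Z_0)$ is an invariant: $\ff\cong\g_0/[W,W]$, $\chi=\Re\tr\rho$, and $\RR Z_0$ is the image of $\fr$.

In both classes the KLA is determined by $(F,u)$ and $(\ff,\chi,Z_0)$, and by Theorem~\ref{thm:A} there are no further conditions. Since $\RR Z_0$ is an ideal of $\ff$ contained in $\ker\chi$, there is a basis $X,Z$ of $\ff$ with
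\[
\chi(X)=a,\qquad\chi(Z)=0,\qquad[X,Z]=mZ,\qquad Z_0\in\{0,Z\}.
\]
The pair $(a,m)$ is unique up to a common nonzero factor. If $Z_0=Z$, then \eqref{eq:IV} gives $m=2a$ and \eqref{eq:V} gives $m=0$. This yields Table~\ref{tab:IV-V}.

\begin{table}[ht]
\centering
\caption{The KLAs of classes IV and V. The last two columns list the values of $(a,m)$, with $m\in\RR$. The ideal shown is $\RR U\oplus\CC e_2$ in class IV and $\phi(F)\oplus W$ in class V.}\label{tab:IV-V}
\begin{tabular}{lllll}
\toprule
Class & $(F,u)$ & Ideal & $Z_0=0$ & $Z_0=Z$\\
\midrule
IV & $(\RR^2,(0,\pm1))$ & $\so(3)$, $\so(2,1)$ & $(0,0)$, $(0,1)$, $(1,m)$ & $(0,0)$, $(1,2)$\\
V & $(\RR^2,\pm(1,1))$ & $\so(4)$, $\so(2,2)$ & $(0,0)$, $(0,1)$ & $(0,0)$\\
V & $(\RR^2,(1,-1))$ & $\so(3)\oplus\so(2,1)$ & $(0,0)$, $(0,1)$ & $(0,0)$\\
V & $(\RR[j],1)$ & $\so(3,1)$ & $(0,0)$, $(0,1)$ & $(0,0)$\\
V & $(\RR[\varepsilon],\pm1)$ & $\iso(3)$, $\iso(2,1)$ & $(0,0)$, $(0,1)$, $(1,m)$ & $(0,0)$, $(1,0)$\\
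\bottomrule
\end{tabular}
\end{table}

\subsection{Class VI}\label{sec:VI}

Here $\rho(\g_0)$ contains $iI$ and all the operators $z\mapsto ih(z,x)x$. If $h$ is nondegenerate, these span the unitary Lie algebra of $h$. If $h=\pm h_2$, they span $\spn{iI,R,N,iN}$. In both cases the span is four-dimensional, so $\rho$ identifies $\g_0$ with it, and then $q=iL$. Hence there is at most one KLA for each of the five classes of nonzero hermitian forms.

All five occur in the unitary Cayley--Klein family (see \cite{HPS}). For $\kappa_1,\kappa_2\in\RR$, let $\su_{\kappa_1,\kappa_2}$ consist of the traceless complex $3\times3$ matrices $T$ with imaginary diagonal and
\[
T_{21}=-\kappa_1\overline{T_{12}},\qquad T_{32}=-\kappa_2\overline{T_{23}},\qquad T_{31}=-\kappa_1\kappa_2\overline{T_{13}}.
\]
For $\kappa_1\kappa_2\neq0$ this is the special unitary algebra of $\diag(\kappa_1\kappa_2,\kappa_2,1)$. By continuity it is a Lie algebra for all $\kappa_1,\kappa_2$. We make it a $(3,2)$-KLA by taking $J=\frac i3\diag(1,1,-2)$. The element of $W$ with coordinates $x$, and the value of $q$ on it, are
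\[
\begin{pmatrix}0&x\\-x^\dagger&0\end{pmatrix}\quad\text{and}\quad q(x)=2i\begin{pmatrix}xx^\dagger&0\\0&-x^\dagger x\end{pmatrix},\qquad\text{where }x^\dagger=(\kappa_1\kappa_2\bar x_1,\ \kappa_2\bar x_2).
\]
So we are in case (a), with $h=2\kappa_2(\kappa_1h_1+h_2)$. The values $(\kappa_1,\kappa_2)=(1,\pm1)$, $(-1,1)$ and $(0,\pm1)$ give the five classes. This completes the proof of Theorem~\ref{thm:B}.\qed

\section{Abstract isomorphisms}\label{sec:abstract}

Comparing isomorphism with relative isomorphism amounts to comparing two rotational subalgebras $\fr$ and $\fr'$ of one Lie algebra $\g$ under the action of $\Aut(\g)$.

\subsection{Case $d=2$}

We prove Theorem~\ref{thm:C}.

\begin{table}[ht]
\centering
\caption{The pairs in Theorem~\ref{thm:B} that are isomorphic as Lie algebras.}\label{tab:pairs}
\begin{tabular}{llc}
\toprule
First KLA & Second KLA & Pairs\\
\midrule
class V with $Z_0=Z$ & the same $(F,u,a,m)$ with $Z_0=0$ & 8\\
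II.1 for $(\spn{S,R},\spn{h_1+h_2})$ & II.1 for $(\spn{S,R},\spn{h_1-h_2})$ & 1\\
II.3 for $(\spn R,\spn{h_1+h_2})$, $m=0$ & II.3 for $(\spn R,\spn{h_1-h_2})$, $m=0$ & 1\\
I.10 for $\spn{R,N,iN}$ & II.1 for $(\spn R,\spn{h_3,h_4})$ & 1\\
I.10 for $\su(2)$ & $\su_{0,1}$ & 1\\
I.10 for $\su(1,1)$ & $\su_{0,-1}$ & 1\\
$\su_{1,-1}$ & $\su_{-1,1}$ & 1\\
\bottomrule
\end{tabular}
\end{table}

The derivations $\ad J$ and $\ad J'$ generate circle subgroups of $\Aut(\g)$. In a connected Lie group, every compact subgroup is conjugate into a fixed maximal compact subgroup \cite[Chapter~XV]{Hochschild}, and the maximal tori of the latter are conjugate. After applying an automorphism to $J'$, we may therefore assume that $\ad J$ and $\ad J'$ commute. Then $[J',J]\in\g_0\cap W=0$, so $J'\in\g_0$.

The operator $\ad J'$ is semisimple of rank four, with eigenvalues $0$ and $\pm i$. It kills $J$, so its rank on $\g_0$ is $0$ or $2$. Up to the sign of $J'$ and the choice of basis of $W$, there are three cases.

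\subsubsection*{Case 1: $\rho(J')=iI$ and $J'$ is central in $\g_0$}
Then $J'=J+C$ with $C$ central in $\g$. In classes I--III let $\g_1=\fb\oplus W$, and in class IV let $\g_1=\RR U\oplus\ff\oplus W$. This is an ideal complementary to $\fr$, and it contains $C$. So the identity of $\g_1$ extends to an automorphism that sends $J$ to $J'$. In class VI, $\rho$ is injective and $C=0$. In class V the Lie algebra does not depend on $Z_0$, and by \eqref{eq:V} passing to $J'$ replaces $Z_0$ by $Z_0+C$. This gives exactly the eight pairs in the first row of Table~\ref{tab:pairs}.

\subsubsection*{Case 2: $\rho(J')=\diag(i,-i)$ and $J'$ is central in $\g_0$}
Then $\rho(\g_0)$ is diagonal, and \eqref{eq:equivariance} with $B=J'$ gives $q=h_1Z_1+h_2Z_2$ for some $Z_1,Z_2\in\g_0$.

Suppose that $\rho(Z_2)\neq0$. By \eqref{eq:symmetric}, $\rho(Z_2)e_1=i\{e_1,e_2,e_2\}=0$. By \eqref{eq:equivariance}, $[B,Z_2]=2\Re\rho(B)_{22}\,Z_2$ for all $B\in\g_0$, and taking $B=Z_2$ shows that $\rho(Z_2)$ is imaginary. So $\RR Z_2\oplus\CC e_2$ is a simple ideal, and hence a direct summand of $\g$. Extend its automorphism $Z_2\mapsto-Z_2$, $x_2\mapsto\bar x_2$ by the identity on the complementary ideal. This conjugates $\ad J'$ to $\ad J$ and reduces us to Case~1. The same argument applies if $\rho(Z_1)\neq0$, with $-J'$ in place of $J'$.

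We may thus assume that $Z_1,Z_2\in\fk$. Put $J_\pm=\frac12(J\pm J')$, and let $\ff$ consist of the $B\in\g_0$ for which $\rho(B)$ is real. Then $\g_0=\RR J_+\oplus\RR J_-\oplus\ff$ as Lie algebras. Let $\g^-$ be the KLA with the same $(\g_0,J,\rho)$ and with $q^-=h_1Z_1-h_2Z_2$. The map
\[
J_\pm\mapsto\pm J_\pm,\qquad(x_1,x_2)\mapsto(x_1,\bar x_2),\qquad B\mapsto B\quad(B\in\ff)
\]
is an isomorphism $\g\to\g^-$ that sends $J'$ to $J$. It remains to compare the KLAs $\g$ and $\g^-$.

If $Z_2=0$, they are equal. The case $Z_1=0$ reduces to this one on exchanging the coordinates and negating $J'$. If $Z_1$ and $Z_2$ are independent, they span $\ff$, which is then central in $\g$. So $Z_2\mapsto-Z_2$ gives a relative isomorphism. Finally, if $Z_1$ and $Z_2$ are nonzero and proportional, we rescale the coordinates so that $P=\spn{h_1\pm h_2}$. Passing to $\g^-$ changes the sign. The entries of Table~\ref{tab:II} with such a $P$ and with a central element of $\fb$ mapping to $R$ are II.1 for $\fa=\spn{S,R}$, and II.3 for $A=R$ and $m=0$. This gives the second and third rows of Table~\ref{tab:pairs}.

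\subsubsection*{Case 3: $\rho(J')=\diag(i,0)$ and $\ad J'$ has rank two on $\g_0$}
This is the case in which $J$ and $J'$ have different centralisers, so it is symmetric in $J$ and $J'$. The element $X=J'-\frac12J\in\fb$ has $\rho(X)=R$, and $\ad X$ has eigenvalues $0,\pm i$ on $\fb$.

If $\dim\fa=2$ or $\dim P=1$, then $\fb$ has a one-dimensional ideal, so all its adjoint eigenvalues are real. The same is true of $\g_0$ in classes III--V, by the brackets given above. Inspecting the remaining entries, we find that both KLAs are among the following ten:
\begin{itemize}
\item I.3 with $A=R$ and $M$ a quarter turn;
\item I.10 for $\spn{R,N,iN}$, $\su(2)$ and $\su(1,1)$;
\item II.1 for $(\spn R,\spn{h_3,h_4})$;
\item the five algebras of class VI.
\end{itemize}

By Section~\ref{sec:VI}, the three entries I.10 are $\su_{0,0}$, $\su_{1,0}$ and $\su_{-1,0}$. Minus the transpose about the antidiagonal is an isomorphism $\su_{\kappa_1,\kappa_2}\to\su_{\kappa_2,\kappa_1}$. This gives the last three rows of Table~\ref{tab:pairs}.

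Next, equip $\su_{0,0}$ with the rotation generator $\frac i3\diag(1,-2,1)$. Then $W$ is given by the entries $T_{12}$ and $T_{23}$. The space $[W,W]$ is given by $T_{13}$ and commutes with $W$, so this KLA is of class II. Its generator commutes with $\frac i3\diag(1,1,-2)$ and has a different centraliser, so it is one of the ten. This gives the fourth row.

The ten KLAs thus give at most six Lie algebras. Two of these are solvable, and of those two only I.3 has abelian derived algebra. The other four have Levi factors $\su(2)$, $\su(1,1)$, $\su(2,1)$ and $\su(3)$. So there are no further isomorphisms, and Theorem~\ref{thm:C} is proved.\qed

\subsection{Case $d\geq3$}

We prove Theorem~\ref{thm:D}. The classification of $(1,2)$-KLAs \cite{BN,FO3,FOhd}, tabulated in \cite{FOsum}, shows that the ideal generated by $\fr$ in a $(1,2)$-KLA is relatively isomorphic to one of the following:
\begin{enumerate}
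\item $\so(d)\ltimes(\RR^d\oplus\RR^d)$ or the Carroll algebra $\so(d)\ltimes\heis_{2d+1}$;
\item $\iso(d+1)$ or $\iso(d,1)$;
\item $\so(d+2)$, $\so(d+1,1)$ or $\so(d,2)$;
\item for $d=3$ only, $\so(3)\otimes F$ with $F=\RR^3$, $\RR\oplus\CC$, $\RR\oplus\RR[\varepsilon]$ or $\RR[t]/(t^3)$.
\end{enumerate}
Here $\fr$ is the standard $\so(d)$ in (1)--(3) and is $\so(3)\otimes1$ in (4). For fixed $d$ these Lie algebras are pairwise nonisomorphic, as one sees from their Levi factors and radicals.

Now let $\g$ be an $(s,2)$-KLA and put $\fn=[\fr,\g]\cong\fr\oplus2\RR^d$. The centraliser of $\fr$ has dimension $s$, is complementary to $\fn$, and preserves $\fn$. Hence $\fm=\fn+[\fn,\fn]$ is an ideal, namely the one generated by $\fr$. The $\fr$-module $\bigwedge^2(2\RR^d)$ contains exactly one trivial summand. So $\fm$ or $\fm\oplus\RR$ is a $(1,2)$-KLA, and $\fm$ is in the list above.

In the first three cases of (4), $\fm$ is $\so(3)^3$, $\so(3)\oplus\so(3,1)$ or $\so(3)\oplus\iso(3)$. We call these summands the \emph{blocks} of $\fm$. In all other cases $\fm$ is its own only block. Blocks are perfect ideals of $\fm$, and hence ideals of $\g$. Let $\fr'$ be a second subalgebra that makes $\g$ an $(s,2)$-KLA, and let $\fm'$ be the ideal it generates.

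\begin{lemma}\label{lem:same}
If $\fm=\fm'$, then some automorphism of $\g$ maps $\fr$ to $\fr'$.
\end{lemma}

\begin{proof}
Since the list has no repetitions, some automorphism of $\fm$ maps $\fr$ to $\fr'$. If $\fm$ is semisimple, it is a direct summand of $\g$ and the automorphism extends. In the other cases we show that an inner automorphism of $\fm$ suffices; this also extends to $\g$.

By Malcev's theorem we may assume that $\fr$ and $\fr'$ lie in one Levi subalgebra of $\fm$. In (1), and for $F=\RR[t]/(t^3)$, both are equal to it. In (2) each is the stabiliser of a line in the radical, and this line is timelike in the case of $\iso(d,1)$. Any two such stabilisers are conjugate under the connected orthogonal group. For $\so(3)\oplus\iso(3)$, both are graphs of isomorphisms between the two simple ideals of the Levi subalgebra, and every automorphism of $\so(3)$ is inner.
\end{proof}

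\begin{lemma}\label{lem:blocks}
Every block $\fp'$ of $\fm'$ either lies in $\fm$ or commutes with $\fm$.
\end{lemma}

\begin{proof}
Let $\fl$ be a Levi subalgebra of $\g$ containing $\fr$. Then $\fl\cap\fp'$ is an ideal of $\fl$ and a Levi subalgebra of $\fp'$. It generates $\fp'$ as an ideal, because $\fp'$ is perfect.

Let $\fu$ be a simple ideal of $\fl\cap\fp'$. By the list, $\fu\not\cong\fsl(2,\RR)$. Suppose that $\fu\not\subseteq\fm$. Then $\fu$ commutes with $\fl\cap\fm$, and so with $\fr$. It therefore acts on $\fn/\fr\cong2\RR^d$ through a homomorphism to $\gl(2,\RR)$, which must vanish. By complete reducibility $\fu$ commutes with $\fn$, and hence with $\fm$.

Both $\fm$ and its centraliser are ideals, so the lemma follows if $\fl\cap\fp'$ is simple. Otherwise $\fp'$ is $\iso(4)$ or is of type (1) with $d=4$. Then $\fl\cap\fp'=\so(4)$, and $\fp'$ contains a copy of $\RR^4$ on which both simple ideals of $\so(4)$ act irreducibly. If one of them lies in $\fm$, so does this $\RR^4$. The other then fails to commute with $\fm$, and so lies in $\fm$ as well.
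\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $d\geq4$ and $s\leq d(d+3)/2$. Each of $\fm$ and $\fm'$ is a single block. By Lemma~\ref{lem:blocks} and symmetry, either $\fm=\fm'$ or $[\fm,\fm']=0$. Lemma~\ref{lem:same} settles the first case. In the second, $\fm'$ centralises $\fr$, so
\[
d(d+3)/2\leq\dim\fm'\leq s.
\]
Equality must hold, and the same is true of $\fm$. Both ideals are then $\so(d)\ltimes(\RR^d\oplus\RR^d)$. This algebra has trivial centre, so $\g=\fm\oplus\fm'$ by dimension. Exchanging the summands maps $\fr$ to $\fr'$.

Let $d=3$ and $s\leq5$. Write $\fm=\so(3)^k\oplus\fp$, where $\fp$ is zero or the unique block not isomorphic to $\so(3)$. Then $k=3$, $1$ or $0$ according as $\dim\fp$ is $0$, $6$ or at least $9$. Write $\fm'=\so(3)^{k'}\oplus\fp'$ in the same way. A nonzero $\fp'$ is too large to centralise $\fr$, so $\fp'\subseteq\fm$ by Lemma~\ref{lem:blocks}. Since $\fp'$ has no ideal isomorphic to $\so(3)$, it commutes with every such ideal of $\g$. Hence $\fp'\subseteq\fp$. By symmetry $\fp=\fp'$, and so $k=k'$. The ideals of $\g$ isomorphic to $\so(3)$ are direct summands, so any permutation of them is induced by an automorphism that fixes $\fp$. We may therefore assume that $\fm=\fm'$, and Lemma~\ref{lem:same} applies.

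It remains to show that the bounds are sharp. For $d\geq4$ and $n\geq0$, consider
\[
\bigl(\so(d)\ltimes(\RR^d\oplus\RR^d)\bigr)\oplus\bigl(\so(d)\ltimes\heis_{2d+1}\bigr)\oplus\RR^n.
\]
Either copy of $\so(d)$ makes this an $(s_d+1+n,2)$-KLA. For $d=3$, consider
\[
\bigl(\so(3)\otimes(\RR^3\oplus\CC)\bigr)\oplus\RR^n.
\]
Each of the subalgebras $\so(3)\otimes(1,1,1,0)$ and $\so(3)\otimes(0,0,1,1)$ makes this a $(6+n,2)$-KLA. In both examples the two rotational subalgebras generate nonisomorphic ideals, so the two KLAs are not relatively isomorphic.
\end{proof}

\end{document}
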